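# The Continuum Limit of Interacting Fields on the Fuzzy Supersphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the normal ordered scalar superfield theory on the fuzzy supersphere converges to the $N=1$ Wess–Zumino model on the round sphere. The superpotential is any real polynomial of degree at least three, and the coupling is arbitrary. The limit theory is constructed for any number of superfields whose superpotential has a nondegenerate leading form. This class contains $N=(2,2)$ Landau–Ginzburg models of every degree, and for them we prove the localization formula of Gomis and Lee. In the cubic case they are limits of supermatrix integrals with four exact supercharges and no counterterms.

## 1 Introduction

A fuzzy space replaces the functions on a manifold by a sequence of matrix algebras on which the isometries still act. The functional integral then becomes finite-dimensional without loss of symmetry. This matters most for supersymmetry, which a lattice in general breaks. Grosse, Klimčík and Prešnajder [2] therefore proposed supermatrix integrals on the fuzzy supersphere as a regularization of supersymmetric field theories, and Klimčík [3] extended the proposal to twisted chiral superfields. Grosse and Reiter [1] proved that the underlying algebras have a graded-commutative limit.

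That limit concerns fixed modes. The functional integral involves all modes up to the size of the matrices, and for these the product remains noncommutative. Already for $\varphi^4$ theory on the fuzzy sphere this produces an anomaly at one loop [5]. Dolan, O'Connor and Prešnajder [6] argued in perturbation theory that normal ordering the matrix vertex removes it. To our knowledge, no interacting model on the fuzzy supersphere has been shown to have a continuum limit.

In flat space, Wess–Zumino models were constructed by Jaffe, Lesniewski and Weitsman [7], and studied further in [8, 9]. On the sphere the supersymmetric action is complex. Gomis and Lee [10] derived by formal localization that the partition function of an $N=(2,2)$ Landau–Ginzburg model is a finite-dimensional oscillatory integral. We know of no earlier construction of that functional integral for interacting polynomial superpotentials.

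Our aim is to solve both problems. Let $W$ be a real polynomial on $\mathbb R^n$ of degree $d\ge3$, with leading form $W_d$. We use two hypotheses:

- **(H)** $\nabla W_d(x)\neq0$ for $x\ne0$.
- **(H$_f$)** (H) holds, and either $d=3$ or $W_d=\sum_a c_ax_a^d$.

For one superfield both are automatic. Under (H) we construct the continuum model and prove its Ward identities. Under (H$_f$) we prove that all correlation functions of the supermatrix model with weight
$$\exp\Big(-\tfrac12\operatorname{Str}\Phi K\Phi+i:\!\operatorname{Str}W(\Phi)\!:\Big)$$
converge to those of the continuum model (Theorem 1). If $W$ is the real part of a holomorphic polynomial, normal ordering has no effect and the formula of [10] holds (Theorem 2).

The general strategy goes back to Nelson and to Glimm and Jaffe [11]: a slowly diverging stability bound is beaten by a long perturbation expansion. Two difficulties are particular to the present model. The supermatrix action is neither quadratic in the fermions nor in an auxiliary field, so neither can be integrated out, as the fermions are in the Yukawa model [12]. Moreover, the interaction does not converge in $L^2$, and the expansion converges only through supersymmetric cancellations.

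Section 2 describes the free superfield. Section 3 introduces the interaction and reduces the cancellations to one estimate for two vertices. Section 4 proves stability by a field-dependent shift of the contour. The limit is taken in Section 5, and Section 6 treats localization.

Throughout, $q\in\{2,3,\dots\}\cup\{\infty\}$, and $\Lambda\in[1,q]$ is a finite cutoff. We assume (H) if $q=\infty$ and (H$_f$) if $q<\infty$. Positive constants $C,c$ may depend on $W$ and on the observable, but not on $q$, on cutoffs, or on the parameter $z$ introduced below. The symbol $\mathcal L$ denotes any quantity $C(\log2\Lambda)^C$. Signs due to the grading depend only on the parities of tensor indices. They change our estimates by at most a constant per vertex and are suppressed.

## 2 The free superfield

We describe the fuzzy and the ordinary supersphere in parallel, and prove estimates for the components of a superfield which are uniform in $q$.

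Let $V_q$ be the space of homogeneous polynomials of degree $q$ in two variables, with the Fock scalar product. Let $a_1,a_2:V_q\to V_{q-1}$ be the partial derivatives. The truncated supersphere is $\mathcal A_q=\operatorname{End}(V_q\oplus V_{q-1})$. We put
$$\eta=\operatorname{diag}(1,-1),\qquad \operatorname{Str}=\operatorname{tr}(\eta\,\cdot),\qquad \tau=q^{-1}\operatorname{tr}.$$
The superalgebra $\mathfrak{osp}(1|2)$ acts by graded commutators with the rotation generators $J_1,J_2,J_3$ and with
$$J_4=\frac12\begin{pmatrix}0&a_1^\dagger\\a_2&0\end{pmatrix},\qquad J_5=\frac12\begin{pmatrix}0&a_2^\dagger\\-a_1&0\end{pmatrix}.\tag{1}$$
Here $\{J_4,J_5\}=-\frac12J_3$, and $J_4$ raises $J_3$ by $\frac12$. An even element $u=\operatorname{diag}(A,B)$ is called real if it is Hermitian. For even $u$ we write $\varphi(u)=u$.

For $q=\infty$, let $\mathcal A_\infty$ be the algebra of polynomials on the supersphere $x^2+2\theta^4\theta^5=1$. Its elements are written
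$$u=\varphi+\theta^\alpha\psi_\alpha-\theta^4\theta^5F,$$
with coefficients depending on $x/|x|$. Now $\tau$ is the normalized integral over $S^2$, and the invariant integral is $\operatorname{Str}u=\tau(\varphi+F)$. In both cases we set $\|f\|_p=(\tau|f|^p)^{1/p}$ and $\|\nabla f\|_2^2=\sum_{i\le3}\|J_if\|_2^2$.

We use the following results of [1, Propositions 1–3]. The algebra $\mathcal A_q$ is the direct sum of irreducible modules $\mathcal V^j$, $j=0,\frac12,1,\dots$, $j\le q$. The module $\mathcal V^j$ contains the spins $j$ and, if $j>0$, $j-\frac12$. Its integer spin is even. There are module isomorphisms $\iota_q$ from $\bigoplus_{j\le q}\mathcal V^j\subset\mathcal A_\infty$ onto $\mathcal A_q$ with $\iota_q1=1$ and
$$\iota_q^{-1}(\iota_qu\cdot\iota_qu')\longrightarrow uu'.\tag{2}$$
By addition of spins the left side stays in a fixed finite-dimensional space. Hence (2) extends to longer products.

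We call $\ell=\lceil j\rceil$ the *level* of $\mathcal V^j$. The kinetic operator $K$ equals $\ell$ on $\mathcal V^\ell$ and $-\ell$ on $\mathcal V^{\ell-1/2}$. It is twice the usual Laplacian of the fuzzy supersphere [4]. The representation matrices in [1] show that $2(J_5J_4-J_4J_5)$ acts as $K$ on even elements and as $-K-\frac12$ on odd ones.

For finite $q$ put $D_\alpha u=a_\alpha A-Ba_\alpha$. From (1), $\sum a_\alpha^\dagger a_\alpha=q$ and $\sum a_\alpha a_\alpha^\dagger=q+1$ we find, for real even $u$,
$$\operatorname{Str}(uKu)=\sum_\alpha\operatorname{tr}|D_\alpha u|^2,\qquad \operatorname{Str}u=\tau(B)+\sum_\alpha\tau(a_\alpha^\dagger D_\alpha u).\tag{3}$$
On odd matrices $K$ exchanges the two blocks, by $\psi\mapsto a_1\psi a_2-a_2\psi a_1$ and its adjoint. So it is self-adjoint for the Hilbert–Schmidt product.

For $q=\infty$, let $Y$ run through the spherical harmonics of degree $l$. The even part of $\mathcal V^l$ consists of the pairs $(\varphi,F)=(Y,lY)$, as one reads off from $(x^1+ix^2)^l$. The orthogonal pairs $(Y,-(l+1)Y)$ belong to $\mathcal V^{l+1/2}$. Hence
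$$\operatorname{Str}(uKu)=\tau(|\nabla\varphi|^2+F^2).$$
On odd elements $K$ is the Dirac operator $\sigma\cdot L+1$.

The invariant form
$$b(u,u')=\operatorname{Str}(uKu')+\operatorname{Str}u\,\operatorname{Str}u'$$
is thus positive on real even elements, and defines a Hilbert norm $\|u\|$ on the even part. On the odd part we put $\|u\|^2=\operatorname{tr}(u^\dagger|K|u)$, respectively $\tau(\psi^\dagger|K|\psi)$. The $\mathcal V^j$ are then orthogonal, and $b$ has a unitary matrix in an orthonormal basis.

By (2) and Schur's lemma we may rescale $\iota_q$ on each $\mathcal V^j$, by a factor tending to 1, so that it preserves $b$. It then preserves the norm and the real even elements, and we use it to identify the modes for different $q$.

For $N=2,4,8,\dots$, the *shell* $N$ consists of the levels $N/2<\ell\le N$. The shell 1 consists of the levels 0 and 1. The shell $N$ has dimension at most $CN^2$, and its irreducible $SU(2)$-components have dimension at least $N$.

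For an even matrix $f$ put $v(f)=\eta f/q$. For a function $f$ on $S^2$ put $v(f)=-\theta^4\theta^5f$. In both cases $\operatorname{Str}(v(f)u)=\tau(f\varphi(u))$ for even $u$.

**Lemma 1.** *For even $u$ we have $\|\varphi(u)\|_2+\|\nabla\varphi(u)\|_2\le C\|u\|$. In particular $\|\varphi(u)\|_2\le C\|u\|/N$ on the shell $N$. Moreover $\|v(f)\|\le C\|f\|_2$, and $J_4,J_5$ have norm at most $C\sqrt N$ on the shell $N$.*

*Proof:* Let $q<\infty$ and let $u$ be real. We have $\|a_\alpha\|_\infty\le\sqrt q$ and
$$[a_\alpha^\dagger a_\beta,A]=a_\alpha^\dagger D_\beta u-(D_\alpha u)^\dagger a_\beta,\qquad [a_\beta a_\alpha^\dagger,B]=(D_\beta u)a_\alpha^\dagger-a_\beta(D_\alpha u)^\dagger.$$
This bounds the gradient. The second identity in (3) bounds $\tau(B)$, and then also $\tau(A)$. The first identity gives the bound for $v(f)$, and it shows that $J_4u,J_5u$ have Hilbert–Schmidt norm at most $C\|u\|$. For $q=\infty$ these statements follow directly from the component formulas, since $J_4,J_5$ are first-order differential operators. On odd elements the bound for $J_4,J_5$ follows by duality, because $b$ is invariant and unitary. $\square$

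**Lemma 2.** *Let $Z=(Z_\alpha)$ be a rotation-equivariant linear map from the shell $N$ to matrices (functions on $S^2$ if $q=\infty$), or to doublets of them. Assume $\|Z_\alpha(u)\|_2\le\kappa\|u\|$. Let $e$ run through an orthonormal basis, and let $g=\sum g_ee$ with independent standard Gaussians $g_e$. Then*
$$\sum_eZ_\alpha(e)Z_\alpha(e)^\dagger\le C\kappa^2N^2,\qquad\sum_eZ_\alpha(e)^\dagger Z_\alpha(e)\le C\kappa^2N^2,$$
$$\big(E\|Z_\alpha(g)\|_\infty^p\big)^{1/p}\le C_p\,\kappa N\sqrt{\log2N}.$$

*Proof:* After summation over $\alpha$ the two sums are rotation invariant, hence scalar on each block. Taking $\tau$ bounds them. The same argument and the Cauchy–Schwarz inequality give
$$\|Y\|_\infty\le C(s+1)\|Y\|_2\quad\text{if $Y$ contains only spins at most $s$.}\tag{4}$$
The noncommutative Khintchine inequality [13] bounds $(E\|\sum g_eY_e\|_p^p)^{1/p}$, for $p\geq2$, by $C\sqrt p$ times the larger of the $p$-norms of $(\sum Y_eY_e^\dagger)^{1/2}$ and $(\sum Y_e^\dagger Y_e)^{1/2}$. Applying (4) to $(Z_\alpha(g)^\dagger Z_\alpha(g))^k$ therefore yields
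$$E\|Z_\alpha(g)\|_\infty^{4k}\le C(kN)^2(C\sqrt k\,\kappa N)^{4k}.$$
Take $k=\lceil p+\log2N\rceil$. $\square$

We use the supersymmetric cutoff
$$m_\Lambda(\ell)=\min(1,\Lambda^2/\ell^2),\qquad w_N=\min(1,\Lambda/N).$$
On the shell $N$ we have $m_\Lambda^{1/2}\le2w_N$. For $\Lambda=q$ the cutoff has no effect.

The free field $\Phi$ consists of $n$ independent copies of $\sum_em_\Lambda^{1/2}\xi_e\,e$, with covariance $m_\Lambda b^{-1}$. The even $\xi_e$ are standard Gaussians in a real basis. The odd $\xi_e$ are Grassmann Gaussians with a unitary covariance matrix $U$. Expectation and normal ordering are denoted by $E$ and $:\ :$. By Lemmas 1 and 2,
$$E\|\varphi(\Phi)\|_\infty^p\le\mathcal L\tag{5}$$
for each $p$. At fixed $\Lambda$, the contribution of the high shells to $\varphi(\Phi)$ tends to zero in this norm, uniformly in $q$.

We declare the normal ordered products of distinct odd $\xi_e$ orthonormal. They span a Fock space $\mathcal F$, with number operator $\mathcal N$, on which multiplication by $\xi_e$ is $c_e^\dagger+\sum U_{ee'}c_{e'}$. A function $G$ of $\Phi$ is an $\mathcal F$-valued function of the even variables. We write $|G|$ for its norm in $\mathcal F$, and
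$$|||G|||=(E|G|^2)^{1/2}.$$
The Grassmann expectation of $GG'$ is bounded by $|G||G'|$. If $p$ is homogeneous of degree $r$, then $|||:\!p\!:|||$ is at most $\sqrt{r!}$ times the Hilbert–Schmidt norm of its coefficient tensor, with a factor $m_\Lambda^{1/2}$ on each index. By Wick's theorem, multiplication of polynomials of bounded degree is continuous in this norm.

## 3 The interaction and its vertices

We now define the models. A single vertex will turn out to diverge logarithmically, whereas two vertices joined by a line of high level are small.

An *observable* is a polynomial $P$ in finitely many even and odd modes. Polynomials in several supermatrices are ordered symmetrically. The fuzzy model is
$$\langle P\rangle_q=\lim_{\epsilon\downarrow0}\frac1{Z_q^0}\int d\Phi\;P(\Phi)\exp\Big(-\tfrac12\operatorname{Str}\Phi K\Phi+i:\!\operatorname{Str}W(\Phi)\!:-\epsilon|\operatorname{Str}\Phi|^2\Big).\tag{6}$$
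Normal ordering refers to $b^{-1}$, and $Z_q^0$ is the free integral over the levels $\ell\ge1$. The zero mode $y=\operatorname{Str}\Phi$ carries Lebesgue measure. For $d=3$ normal ordering only changes the constant and linear terms of $W$, since the contraction of two adjacent fields is invariant and hence scalar.

On the ordinary supersphere,
$$\operatorname{Str}W(\Phi)=\tau\big(W(\varphi)+F\cdot\nabla W(\varphi)+\psi_4\cdot W''(\varphi)\psi_5\big).$$
So the exponent in (6) describes the Wess–Zumino model, including the curvature term $W(\varphi)$. The factor $i$ is the Euclidean convention for which integration over $F$ produces the potential $+\frac12|\nabla W|^2$.

For $z\in\mathbb R^n$ put
$$X=\;:\!\operatorname{Str}W(z+\Phi)\!:,\qquad I_{q,\Lambda}(P,z)=E\big[e^{iX}P(z+\Phi)\big].$$
We shall see that this decays exponentially in $z$. Writing $e^{-\epsilon|y|^2}$ as a superposition of unit Gaussians centred at $z$ then shows that the limit (6) exists, and that
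$$\langle P\rangle_q=\int I_{q,q}(P,z)\,dz.\tag{7}$$

For $q=\infty$ we also use auxiliary truncations $X^\nu$. They are obtained by deleting the spins above $\nu$ from $\varphi$ and $\psi$, leaving $F$ unchanged. Each $X^\nu$ involves finitely many modes, but is not supersymmetric. A *finite model* means either $q<\infty$, or $q=\infty$ with such a truncation.

In a finite model $e^{iX}$ has polynomially bounded coefficients, because the term of Grassmann degree zero in $X$ is real. Indeed, Hermitian conjugation of supermatrices preserves $\operatorname{Str}W$ and the even part of the free action, and reverses the sign of its odd part. Conjugation by $\operatorname{diag}(1,i)$ restores this sign, while fixing $\operatorname{Str}W$ and the even variables. For $q=\infty$ the contraction of $\psi_4$ with $\psi_5$ at one point vanishes, since the odd spectrum of $K$ is symmetric.

A *vertex* is a tensor $T(u_1,\dots,u_p)=\operatorname{Str}(u_1\cdots u_p)$ with $p\le d$. The coefficient tensors of $X$ are combinations of vertices, with coefficients bounded by $C(1+|z|)^d$.

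**Lemma 3.** *Restrict the legs of a vertex to shells $N_1,\dots,N_p$, with maximum $N_*$. Then*
$$\|T\|_{HS}\le C(\log2N_*)^d.$$
*If the legs are divided into two groups, each containing a shell at least $N$, then the norm of $T$ as an operator between the groups is at most $CN^{-1}(\log2N_*)^d$.*

*Proof:* Fix the parities of the legs. Then $T$ is a sum of boundedly many terms $\tau(M\,Z_1(u_1)\cdots Z_p(u_p))$, where $\|M\|_\infty\le1$ and the $Z_i$ are as in Lemma 2 with
$$\kappa_i=CN_i^{s_i-1},\qquad s_i\ge0,\qquad \sum s_i\le1.$$
For $q=\infty$ take $s=0,\frac12,1$ for $\varphi,\psi,F$. For finite $q$ and even legs, use (3) and the Leibniz rule for $D_\alpha$. Here $A,B$ have $s=0$, and $\sqrt qD_\alpha u$ has $s=1$. If there are odd legs, write $\operatorname{Str}=q\tau(\eta\,\cdot)$ and attach $\sqrt q$ to two of them, which gives $s=\frac12$. Any further odd leg has $\|u\|_2\le C(qN_i)^{-1/2}\|u\|$. This allows $s=0$, because $N_i\le2q$.

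Insert independent Gaussian vectors into all legs except one in the highest shell. Lemma 2 bounds $\|T\|_{HS}$ by $CN_*^{-1}\prod N_i^{s_i}(\log2N_*)^d$, which proves the first claim.

For the second, keep the highest leg of each group, say $a$ and $a'$, and insert Gaussians $g$ into the others. For tensors $x,x'$ on the two groups we have
$$T(x,x')=E\,T(x[g],x'[g];g),$$
where $x[g]$ and $x'[g]$ are the contractions with the Gaussians. They are independent, with mean square norms $\|x\|^2$ and $\|x'\|^2$. The operator norm is therefore at most
$$\big(E\|T(\cdot,\cdot;g)\|_{op}^2\big)^{1/2}\le C\frac{N_*}{N_aN_{a'}}(\log2N_*)^d.$$
One of $N_a,N_{a'}$ equals $N_*$, and the other is at least $N$. $\square$

The Hilbert–Schmidt bound holds for truncated vertices as well. Since $\sum_Nw_NN^{1/2}(\log2N)^C<\infty$, it defines the untruncated interaction $X^\infty$. With (2) and Lemma 1 it also gives, at fixed $\Lambda$ and $z$,
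$$|||X^q-X^\infty|||\to0,\qquad|||X^\nu-X^\infty|||\to0,\qquad|||J_\alpha X^\nu|||\to0\quad(\alpha=4,5).\tag{8}$$
In the last statement we used the invariance of the untruncated vertices.

**Lemma 4.** *Let two vertices, restricted to shells at most $N_*$, be joined by one or more lines. Let each line be $b^{-1}$ times a function of the level bounded by 1. If one line lies in the shell $N$, then the resulting tensor in the free legs has Hilbert–Schmidt norm at most*
$$CN^{-1/8}(\log2N_*)^{2d}.$$

*Proof:* If a free leg lies in a shell at least $N^{1/4}$, use the operator bound of Lemma 3 for its vertex and the Hilbert–Schmidt bound for the other.

Otherwise let $\mathcal T(Y)$ be the tensor obtained by inserting an operator $Y$ into the distinguished line. We omit the logarithms, so that $\|\mathcal T(Y)\|_{HS}\le C\|Y\|$. Put
$$s=N^{3/4},\qquad h(x)=\frac{-2x}{x^2+s^2},\qquad Y=J_5h(J_3).$$
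On the shell $N$ we have $\|Y\|\le CN^{-1/4}$ and
$$1=\{J_4,Y\}+\frac{s^2}{J_3^2+s^2}-J_5J_4\big(h(J_3+\tfrac12)-h(J_3)\big).\tag{9}$$

Vertices and lines are invariant. Hence $\mathcal T(\{J_4,Y\})$ is, up to sign, the result of applying $J_4$ to the free legs of $\mathcal T(Y)$. By Lemma 1 its norm is at most $CN^{1/8}N^{-1/4}$.

The square of the second term in (9) has normalized trace at most $Cs/N$ on every irreducible $SU(2)$-component of the shell. The reduced density matrix of a vertex on one leg commutes with rotations. So this term multiplies the Hilbert–Schmidt norm of the vertex by at most $C(s/N)^{1/2}=CN^{-1/8}$.

The last term in (9) has norm at most $CN/s^2=CN^{-1/2}$. $\square$

## 4 Stability

The Grassmann integral of $e^{iX}$ is large for large even fields, and only the oscillation of the even integral compensates for it. We first bound the growth, and then turn the oscillation into decay.

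In this section $u$ is the even part of $z+\Phi$, and $\varphi=\varphi(u)$, truncated if the model is. Define
$$\omega(t)=\min(t^2,\Lambda t),\qquad \mathcal H(\varphi)=\sum_a\tau\,\omega\big((1+|\varphi^a|)^{d-2}\big)\ge1.$$

**Lemma 5.** *Let $B$ be a $k$-linear map, $k\le d-2$, into a space with two seminorms. Suppose that for every $i$*
$$|B(M_1,\dots,M_k)|'\le\|M_i\|_2\prod_{j\ne i}\|M_j\|_\infty,\qquad |B(M_1,\dots,M_k)|''\le\Lambda\|M_i\|_1\prod_{j\ne i}\|M_j\|_\infty.$$
*For $k=0$ suppose $|B|'\le1$. Then $B(\varphi^{a_1},\dots,\varphi^{a_k})=B'+B''$ with*
$$(|B'|')^2+|B''|''\le\mathcal L\mathcal H(\varphi).$$

*Proof:* Decompose each $\varphi^a$ spectrally into the parts $\lambda\le1+|\varphi^a|<2\lambda$, $\lambda=1,2,4,\dots$. Let $\mu_\lambda$ be the sum over $a$ of $\tau$ applied to these spectral projections. The terms whose highest part is $\lambda$ combine, by telescoping, into $k$ terms. Each has one argument in the part $\lambda$ and all arguments bounded by $2\lambda$. Their seminorms are at most $C\lambda^{d-2}\mu_\lambda^{1/2}$ and $C\Lambda\lambda^{d-2}\mu_\lambda$.

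Put the terms with $\lambda^{d-2}\le\Lambda$ into $B'$ and the others into $B''$. There are $O(\log2\Lambda)$ of the former, so the Cauchy–Schwarz inequality applies. $\square$

For example, let $Y$ be a product of at most $d-2$ factors $\varphi^a$ and of other matrices, whose operator norms have product $\kappa$. Taking the norms $\|\cdot\|_2$ and $\Lambda\|\cdot\|_1$ gives
$$|\tau(fY)|\le\kappa\big(\|f\|_2(\mathcal L\mathcal H(\varphi))^{1/2}+\mathcal L\mathcal H(\varphi)\big)\qquad\text{if }\|f\|_\infty\le\Lambda.\tag{10}$$

Write $X=X_0+X_F$, where $X_0$ is the part without odd variables in the normal ordered expansion. If $\gamma$ is an independent copy of the even part of $\Phi$, then
$$X_0(u)=E_\gamma\operatorname{Str}W(u+i\gamma).$$
This is real for real $u$.

**Lemma 6.** *Let $u$ be real and $\|f^a\|_\infty\le\Lambda$. At the point $u+iv(f)$,*
$$|X_F^k|/k!\le(e/8)^k\,e^{\mathcal L\mathcal H(\varphi)}\qquad(k\ge0).$$

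*Proof:* Let $q<\infty$, and let $\Psi$ denote the odd part of a superfield. Then $X_F$ is the $\gamma$-average of a sum of normal ordered traces of words in $\eta,\varphi,v(f),\gamma,\Psi$. Each word has at least two letters $\Psi$, and $\|v(f)\|_\infty\le1$. We claim that, as operators on $\mathcal F$,
$$\big\|:\!\operatorname{tr}(\Psi M\Psi Y)\!:(\mathcal N+1)^{-1/2}\big\|\le\mathcal L\|M\|_2,\qquad \big\|:\!\operatorname{tr}(\Psi M\Psi Y)\!:\big\|\le\mathcal L\Lambda\|M\|_1.\tag{11}$$
Here $M$ is a numerical matrix, and $Y$ is a word of bounded length in $\Psi$ and numerical contractions.

To remove the normal ordering, replace $\xi_e$ by $\xi_e+i\xi'_e$ with an independent copy $\xi'$, and project onto the vacuum of the copy. We have $\xi_e+i\xi'_e=\Theta_e^++\Theta_e^-$ with
$$\Theta_e^+=c_e^\dagger+ic_e'^\dagger,\qquad\Theta_e^-=\sum_{e'}U_{ee'}(c_{e'}+ic'_{e'}).$$
All these operators anticommute with each other. Each family $\Theta^\pm/\sqrt2$, together with its adjoints, satisfies the canonical anticommutation relations. Split $\Psi=\sum_{N,\pm}\Psi_N^\pm$ accordingly. We need three bounds.

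(a) The operator-valued matrix $\Psi_N^\pm$ and its transpose have norm at most $Cw_N$.

First consider a $p\times p'$ matrix $c=(c_{ij})$ of annihilation operators of orthonormal modes. The entries $\sum_ic_{ij}^\dagger c_{il}$ of $c^\dagger c$ represent $\mathfrak{gl}(p')$, with weights between 0 and $p$. On a module of highest weight $\lambda$, comparison of the quadratic Casimir operators shows that the eigenvalues of $c^\dagger c$ are among the numbers $\lambda_i+p'-i$. (This computation also appears in [16].) Hence $\|c\|^2\le p+p'$.

If the modes are the images of orthonormal vectors under a linear map, this bound on $\|c\|$ is multiplied by the norm of the map. Indeed, a contraction is the mean of two isometries into a larger space. For $\Psi_N^\pm$ the map has norm at most $Cw_NN^{-1/2}$. In a basis ordered by $J_3$, the matrix $\Psi_N^\pm$ is block tridiagonal with blocks of size $O(N)$. This proves (a). Since the entries anticommute, it follows that $\|Y\|,\|Y^T\|\le\mathcal L$.

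(b) Arrange all entries of $M\Psi_N^\pm$, or of $\Psi_N^\pm M$, in one row or one column. Its norm is at most $Cw_NN^{1/2}\|M\|_2$. This holds because, by Lemma 2, $\sum ee^\dagger$ and $\sum e^\dagger e$ over the odd basis of the shell are at most $CN/q$.

(c) The column of all entries of $\Psi_N^-$ satisfies
$$\sum_{i,j}(\Psi^-_N)_{ij}^\dagger(\Psi^-_N)_{ij}\le Cw_N^2N^{-1}\mathcal N.$$
The adjoint of the row of entries of $\Psi_N^+$ satisfies the same bound.

By anticommutativity,
$$\operatorname{tr}(ZZ'Y)=\pm\sum Z_{ij}Y_{li}Z'_{jl}=\pm\sum Z'_{jl}Y_{li}Z_{ij}.$$
Both expressions are products of a row, a matrix of norm at most $\mathcal L$, and a column. In $\Psi_N^\pm M\Psi_{N'}^\pm$ attach $M$ to the lower shell and use (b). For the higher shell use (c), placing it on the left if it creates and on the right if it annihilates. Summation of $w_Nw_{N'}$ gives the first bound in (11). For the second, factor $M=M'M''$ with $\|M'\|_2\|M''\|_2=\|M\|_1$, use (b) twice, and note that $\sum w_NN^{1/2}\le C\Lambda^{1/2}$.

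For $q=\infty$ there is no factor $Y$. The same proof applies, with rows and columns indexed by the points of $S^2$.

Every letter $\varphi$ stands between two cyclically consecutive letters $\Psi$. So (5), (11) and Lemma 5 show that $X_F$ has norm at most $\alpha\sqrt{r+1}+\beta$ on states with at most $r$ particles, where $\alpha^2+\beta\le\mathcal L\mathcal H$. Consequently
$$|X_F^k|\le(\alpha\sqrt{dk}+\beta)^k\le(k/8+2d\alpha^2+\beta)^k\le(k/8)^ke^{8(2d\alpha^2+\beta)}.\tag{12}$$
Now use $k^k\le e^kk!$. $\square$

Put $|f|_\Lambda^2=\|f\|_2^2+\Lambda^{-2}\|\nabla f\|_2^2$. The level exceeds the spin by at most 1. By Lemma 1 there is therefore a constant $c_0\ge1$ with
$$\|m_\Lambda^{-1/2}v(f)\|^2+\|f\|_2^2\le c_0|f|_\Lambda^2.$$
With the supremum taken over real $f$, define
$$\mathcal G(w)=\sup_{\|f^a\|_\infty\le\Lambda}\big(\tau(f\cdot w)-c_0|f|_\Lambda^2\big),\qquad \rho=\exp\big(\mathcal L\mathcal H(\varphi)-\mathcal G(\nabla W(\varphi))\big).$$

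**Lemma 7.** *In every finite model there is a real vector field $v=v(f(\varphi))$ with the following properties. In Gaussian integrals of $e^{iX}$ times a polynomial, the even variables may be moved from $u$ to $u+iv$. Moreover,*
$$e^{\|m_\Lambda^{-1/2}v\|^2}\,|\det(1+iDv)|\;\big|e^{iX}(u+iv)\big|\le\rho.\tag{13}$$

*Proof:* We choose an admissible $f$ at which the supremum $\mathcal G(\nabla W(\varphi))$ is attained up to 1. In the expansion of $X_0(u+iv)-X_0(u)$, the words with one letter $v$ and no letter $\gamma$ add up to $i\tau(f\cdot\nabla W(\varphi))$. All other words have at most $d-2$ letters $\varphi$. By (5) and (10),
$$\operatorname{Im}X_0(u+iv)\ge\tau(f\cdot\nabla W(\varphi))-\|f\|_2^2-\mathcal L\mathcal H(\varphi).$$
Together with Lemma 6 this proves (13), apart from the determinant.

For $q=\infty$ the shift moves only $F$, and depends only on $\varphi$. Since $X$ is affine in $F$, it is an ordinary complex Gaussian translation at fixed $\varphi$, with Jacobian 1. Any measurable choice of $f$ will do.

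Let $q<\infty$, and put $\mu=(1+\Lambda^{-2}\sum_{i\le3} J_i^2)^{-1}$. The maximizer is $\nabla\mathcal G$, and convex duality gives $0\le\mathcal G''\le\mu$. After a slight mollification of $\mathcal G$ we obtain a smooth admissible $f$ with
$$Df=\mu^{1/2}B\mu^{1/2}H,\qquad\|B\|\le1,$$
where $H$ is the derivative of $\nabla W(\varphi)$. Thus $\det(1+iDv)=\det(1+iT)$ for the real operator $T=q^{-1}B\mu^{1/2}H\eta\mu^{1/2}$.

The operator $H$ is a sum of maps $Y\mapsto MYM'$, where $M,M'$ are words in $\varphi$ of total length at most $d-2$. Such a map contributes to $T$ an operator with
$$\text{Hilbert–Schmidt norm}\le C\|M\|_2\|M'\|_\infty,\qquad\text{trace norm}\le C\Lambda\|M\|_1\|M'\|_\infty,$$
and likewise with $M,M'$ exchanged. For the second bound, factor $M$ as before. By the rotation argument of Lemma 2, the map $Y\mapsto M\,\mu^{1/2}Y$ has squared Hilbert–Schmidt norm at most $C\|M\|_2^2\operatorname{Tr}\mu$, and $\operatorname{Tr}\mu\le C\Lambda q$.

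Lemma 5 now gives a splitting $T=T'+T''$. In terms of the singular values $s_j$ of $T$,
$$\log|\det(1+iT)|=\tfrac12\log|\det(1+T^2)|\le\tfrac12\sum_j\log(1+s_j^2)\le C\big(\|T'\|_{HS}^2+\|T''\|_{tr}\big)\le\mathcal L\mathcal H.$$

It remains to justify the deformation. For an entire integrand $G$ put $G_t=G(u+itv)\det(1+itDv)$. Then
$$\partial_tG_t=\operatorname{div}\big(G(u+itv)\operatorname{adj}(1+itDv)\,iv\big).\tag{14}$$
At fixed $q$ the field $v$ is bounded. The imaginary part of the term of Grassmann degree zero in $X(u+itv)$ is at least
$$t\big(c_q\|\nabla W(\varphi)\|_2-C_q(1+\|\varphi\|_2)^{d-2}\big).$$
This is bounded below if $W_d=\sum c_ax_a^d$, and it decreases at most linearly if $d=3$. In both cases the Gaussian removes the boundary terms in (14). $\square$

**Lemma 8.** *For every $\varepsilon>0$ we have $E\rho^2\le\exp(C_\varepsilon\Lambda^\varepsilon-c|z|)$.*

*Proof:* Borell's inequality [14] states that a set of Gaussian measure at least $\frac12$, enlarged by the Cameron–Martin ball of radius $r$, has measure at least $1-e^{-r^2/2}$. By (5) and Lemma 1 we can therefore write $\varphi=h+\zeta$, where
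$$\|\zeta\|_\infty\le\mathcal L,\qquad\|h-z\|_2+\|\nabla h\|_2\le Cr,\qquad Ee^{r^2/4}\le C.$$
Comparison of singular values gives $\mathcal H(\varphi)\le\mathcal L\mathcal H(h)$. The words in $\nabla W(\varphi)-\nabla W_d(h)$ contain at most $d-2$ letters $h$. Hence (10) yields, for every admissible $f$,
$$\log\rho\le\mathcal L\mathcal H(h)+C|f|_\Lambda^2-\tau(f\cdot\nabla W_d(h)).\tag{15}$$
It suffices to find $f$ for which the right side is at most $C_\varepsilon\Lambda^\varepsilon+r^2/8-c|z|$. Below, $\kappa>0$ is a small constant.

Suppose first that $q=\infty$ or $W_d=\sum c_ax_a^d$. Take $f=\kappa g(h)$ with
$$g=\frac{\nabla W_d}{1+|\nabla W_d|/\Lambda}.$$
For matrices this formula is applied to each variable separately. We have $|g|\le\Lambda$, $|g|^2\le g\cdot\nabla W_d$ and $\operatorname{Lip}g\le C\Lambda$. In an eigenbasis of $h^a$ one sees that $\|\nabla g(h)\|_2\le\operatorname{Lip}g\,\|\nabla h\|_2$ holds for matrices too. Put $Q=\tau(g(h)\cdot\nabla W_d(h))$. Then
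$$|f|_\Lambda^2\le\kappa^2(Q+Cr^2),\qquad Q\ge c\sum_a\tau\,\omega(|h^a|^{d-1}).$$
For $t\ge1$ we have $\omega(t^{d-1})\ge t\,\omega(t^{d-2})$ and $\omega(t^{d-1})\ge t^2$. So
$$\mathcal L\mathcal H(h)+\|h\|_1\le\kappa Q/2+\mathcal L.$$
Since $|z|\le C\|h\|_1+Cr$, the required bound follows.

Now let $q<\infty$ and $d=3$. On a block of dimension $D$, let $\sigma(h)(x)=\langle x|h|x\rangle$ be the coherent state symbol. Let $\sigma^*$ be its adjoint for the normalized traces. Both maps commute with rotations and contract the normalized $L^2$ and $L^\infty$ norms. On spin $l$, the operator $\sigma^*\sigma$ has the eigenvalue [15, 6]
$$\prod_{k=1}^l\frac{D-k}{D+k}\ge1-\frac{l(l+1)}D.$$
The variance $\sigma((h^a)^2)-\sigma(h^a)^2$ therefore has integral at most $Cr^2/q$. By the Cauchy–Schwarz inequality, the same holds for $|\sigma(h^ah^{a'})-\sigma(h^a)\sigma(h^{a'})|$.

The function $g(x)=\nabla W_3(x)/(1+|x|^2)$ is bounded and Lipschitz, and $g\cdot\nabla W_3\ge c|x|^2-C$. For $\varepsilon<1$ take $f=\kappa\Lambda^\varepsilon\sigma^*g(\sigma h)$ on each block. Then
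$$\tau(f\cdot\nabla W_3(h))\ge\kappa\Lambda^\varepsilon\big(c\|h\|_2^2-C-Cr^2/q\big),\qquad|f|_\Lambda^2\le C\kappa^2\Lambda^{2\varepsilon}(1+r^2/\Lambda^2).$$
Since $\Lambda\le q$, the terms containing $r$ total at most $C\kappa r^2$. Finally $\omega(t)\le\Lambda^\varepsilon t^{2-\varepsilon}$, so half of the term $c\kappa\Lambda^\varepsilon\|h\|_2^2$ absorbs $\mathcal L\mathcal H(h)+\|h\|_1$ up to $C_\varepsilon\Lambda^{2\varepsilon}$. Renaming $\varepsilon$ finishes the proof. $\square$

**Proposition 1.** *In every finite model, for every polynomial $G$ of degree $r$ and every $\varepsilon>0$,*
$$\big|E[e^{iX}G]\big|\le2^{r/2}\,|||G|||\,\exp(C_\varepsilon\Lambda^\varepsilon-c|z|).$$

*Proof:* Let $\mathsf MG(x)=E_{x'}G((x+x')/\sqrt2)$ be the Mehler operator in the even variables. It is symmetric, contracts $L^2$, and multiplies normal ordered polynomials of degree $k$ in these variables by $2^{-k/2}$.

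Its kernel is a Gaussian with half the original covariance. The shift by $iv$ multiplies the modulus of this kernel by $\exp\|m_\Lambda^{-1/2}v\|^2$. Lemma 7 thus gives $|\mathsf Me^{iX}|\le\mathsf M\rho$. Now write
$$E[e^{iX}G]=E[(\mathsf Me^{iX})(\mathsf M^{-1}G)],$$
and apply the Cauchy–Schwarz inequality and Lemma 8. $\square$

## 5 The continuum limit

We first let $q$ tend to infinity at fixed $\Lambda$. Then we show that $\Lambda$ can be removed uniformly in $q$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $\chi_S=\chi(\|\varphi\|_\infty/S)$. The commutative model with cutoff $\Lambda$ is defined by integrating over $F$ and $\psi$ first:
$$I_{\infty,\Lambda}(P,z)=\lim_{S\to\infty}E\big[\chi_S\,e^{iX^\infty}P(z+\Phi)\big].\tag{16}$$
The exponential series converges by Lemma 6.

**Proposition 2.** *The limit (16) exists. It is the limit of the truncated models as $\nu\to\infty$. Under* (H$_f$) *it also equals $\lim_{q\to\infty}I_{q,\Lambda}(P,z)$.*

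*Proof:* Primes denote the objects of a finite model. We first show that $\|\varphi'\|_\infty\to\|\varphi\|_\infty$ in probability. By the remark after (5), it suffices to treat a fixed real even $u$ of bounded level. For truncations this is clear. For all $q\le\infty$, (3), (4) and the Leibniz rule give
$$\|\varphi(u)\|_\infty^k\le C_uk\|u^k\|,\qquad\|u^k\|\le C_uk\|\varphi(u)\|_\infty^{k-1}.$$
Use (2), and then let $k\to\infty$.

By (8), $X_0'$ and all powers of $X_F'$ converge in norm. On the support of $\chi_S'$, Lemma 6 dominates the exponential series uniformly. Hence, for fixed $S$,
$$E[\chi_S'e^{iX'}P]\to E[\chi_Se^{iX^\infty}P].$$

With the notation of (14), the error caused by inserting $\chi_S'$ is
$$\int(1-\chi_S')G_1+\int\chi_S'(G_1-G_0).$$
By Lemmas 7 and 8, Hölder's inequality and (5), the first term tends to zero as $S\to\infty$, uniformly in the model. The second term vanishes for $q=\infty$, since the shift leaves $\varphi$ fixed.

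For finite $q$, integrate (14) by parts against $\chi_S'$. On its support we have $|f|_\Lambda\le C_S$ and $\|Dv\|_{op}\le C_S/q$. There the estimates of Lemma 7 bound the integral of $|G_t|$ by $C_S$. The function $\chi_S'$ has Lipschitz constant $O(\sqrt q)$ for $\|\cdot\|_2$, whereas $\|v\|_2\le C\Lambda/q$. The second term is therefore $O_S(q^{-1/2})$. Letting first $q$ or $\nu$, and then $S$, tend to infinity proves all the claims. $\square$

**Theorem 1.** *Let $W$ satisfy* (H), *and let $P$ be an observable.*

1. *The limit $I(P,z)=\lim_{\Lambda\to\infty}I_{\infty,\Lambda}(P,z)$ exists, with error at most $C\Lambda^{-\delta}e^{-c|z|}$, where $\delta=1/(64d)$. It defines the correlation functions*
$$\langle P\rangle=\int I(P,z)\,dz.$$
2. *The Ward identities $\langle JP\rangle=0$ hold for all $J\in\mathfrak{osp}(1|2)$.*
3. *If $W$ satisfies* (H$_f$), *in particular if $n=1$, then*
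$$\lim_{q\to\infty}\langle P\rangle_q=\langle P\rangle.$$

*Proof:* Let $\ell_0\ge1$ bound the levels in $P$. We shall prove, for all $q\le\infty$, that
$$|I_{q,\Lambda'}(P,z)-I_{q,\Lambda}(P,z)|\le C\Lambda^{-\delta}e^{-c|z|}\qquad(\ell_0\le\Lambda\le\Lambda'\le q).\tag{17}$$
For $\Lambda\ge\ell_0$ we can write $P(z+\Phi)=\;:\!p\!:$ with $p$ independent of $\Lambda$.

*The expansion.* Consider a finite model. For a polynomial $p'$ put $\mathcal I_\Lambda(p')=E[e^{iX}:\!p'\!:]$, where the expectation and both normal orderings refer to $\Lambda$. The derivative of the covariance with respect to $\log\Lambda$ is
$$\dot C=2m_\Lambda1_{\ell>\Lambda}\,b^{-1}.$$
Differentiating the normal orderings cancels the self-contractions, so
$$\Lambda\partial_\Lambda\mathcal I_\Lambda(p')=E\Big[e^{iX}\Big(-\tfrac12\dot C(\partial X,\partial X):\!p'\!:+\,i\,\dot C(\partial X,\partial\!:\!p'\!:)\Big)\Big]=\mathcal I_\Lambda(\mathcal D_\Lambda p').\tag{18}$$
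The polynomial $\mathcal D_\Lambda p'$ is defined by Wick's theorem. Each of its terms adds one or two vertices, one *marked* line $\dot C$ attached to a new vertex, and possibly further lines $m_\Lambda b^{-1}$. No line joins a vertex to itself.

By (18), the difference in (17) is the integral of $\mathcal I_{\Lambda_1}(\mathcal D_{\Lambda_1}p)$ over $\Lambda<\Lambda_1<\Lambda'$, with measure $d\Lambda_1/\Lambda_1$. Put $p_k=\mathcal D_{\Lambda_k}\cdots\mathcal D_{\Lambda_1}p$. We leave a term $\mathcal I_{\Lambda_k}(p_k)$ as it stands if $\Lambda_k^\varepsilon\le k$, where $\varepsilon$ is fixed below. Otherwise we replace it by
$$\mathcal I_1(p_k)+\int_1^{\Lambda_k}\mathcal I_{\Lambda_{k+1}}(p_{k+1})\,\frac{d\Lambda_{k+1}}{\Lambda_{k+1}}.$$
This process ends after finitely many steps. Every final term is an integral of $\mathcal I_{\Lambda''}(p_k)$ with $\Lambda''\in\{1,\Lambda_k\}$ and
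$$(\Lambda'')^\varepsilon\le k,\qquad i<\Lambda_i^\varepsilon\quad(i<k).\tag{19}$$

*The graphs.* Suppose the vertices are untruncated. Fix a graph contributing to $p_k$, and fix the shells of all its legs. The $i$-th marked line lies in a shell above $\Lambda_i$. If it touches $p$, then $\Lambda_i<\ell_0$.

Go through the other marked lines in the order of their creation. Select a line whenever it shares no vertex with a line already selected. Each of these marked lines is then selected or meets a selected line created earlier, hence at a larger cutoff. A selected line meets at most $2d$ lines, including itself. Therefore
$$\prod_{i\text{ selected}}\Lambda_i^{-1/8}\le C^k\prod_{i=1}^k\Lambda_i^{-1/(16d)}.$$

Merge the two ends of each selected line, contracting all lines between them, and apply Lemma 4. Apply Lemma 3 to the remaining vertices. In a network without self-contractions, the Hilbert–Schmidt norm is at most the product of the norms of the tensors.

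Since the cutoffs decrease, each leg of a vertex created at step $i$ carries a weight at most $C\min(1,\Lambda_i/N)$. Summing over its shell $N$ costs a power of $\log2\Lambda_i$. The weighted norm of the graph is thus at most
$$C^k(1+|z|)^{2dk+\deg P}\prod_i\Lambda_i^{-3\delta}.$$

*The summation.* There are at most $C^k(k!)^{2d}$ graphs, and $\deg p_k\le2dk+\deg P$. The powers of $1+|z|$ are absorbed by half of the decay in Proposition 1, at the price of a power of $k!$. Using the first condition in (19), we obtain
$$|\mathcal I_{\Lambda''}(p_k)|\le C_\varepsilon^k(k!)^De^{-c|z|}\prod_i\Lambda_i^{-3\delta},$$
where $D$ depends only on $d$. Choose $\varepsilon=\delta/D$. The second condition in (19) gives $(k!)^D\le k^D\prod\Lambda_i^\delta$. The sum of all final terms is therefore at most
$$e^{-c|z|}\sum_{k\ge1}C^k\!\!\int\limits_{\substack{\Lambda_1>\dots>\Lambda_k>1\\\Lambda_1>\Lambda}}\!\!\prod_i\Lambda_i^{-2\delta}\frac{d\Lambda_i}{\Lambda_i}\;\le\;\Lambda^{-\delta}e^{-c|z|}\sum_{k\ge1}\frac{(C/\delta)^k}{k!}.$$
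This proves (17) for finite $q$.

For $q=\infty$, expand the truncated model, apply Proposition 1, and let $\nu\to\infty$. At fixed $\Lambda'$ there are finitely many graphs. By Lemma 3 their norms converge boundedly to those of the untruncated graphs. Proposition 2 then gives (17).

*Conclusion.* Statement 1 follows from (17) and Proposition 1. For statement 3, take $\Lambda'=q$ in (17). Let $q\to\infty$ using Proposition 2, and then let $\Lambda\to\infty$. Dominated convergence applies in (7).

For statement 2, invariance of the Gaussian integral gives
$$E[e^{iX^\nu}J_\alpha P]=-iE[e^{iX^\nu}(J_\alpha X^\nu)P]\qquad(\alpha=4,5).$$
The right side tends to zero by (8) and Proposition 1. Finally, $J_4$ and $J_5$ generate $\mathfrak{osp}(1|2)$. $\square$

## 6 Extended supersymmetry and localization

We multiply the kinetic term by $1/t$ and let $t$ tend to zero. For general $W$ this is a weak coupling limit. For the $N=(2,2)$ models the partition function turns out to be independent of $t$.

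Let $q=\infty$. For $0<t\le1$, multiply the covariance by $t$ on the levels $\ell\ge1$. Denote the resulting functionals by $I^t_{\infty,\Lambda}$.

**Lemma 9.** *At fixed $z$, Propositions 1 and 2 and the estimate (17) hold uniformly in $t$, without the factor $e^{-c|z|}$. Moreover,*
$$\lim_{t\downarrow0}I^t_{\infty,\Lambda}(P,z)=E_y\big[e^{i:W(z+y):}P(z+y)\big],\tag{20}$$
*where $y$ is a standard Gaussian vector in $\mathbb R^n$. The same holds after the limit $\Lambda\to\infty$.*

*Proof:* Use the shift $tv$ in Lemma 7. Its squared norm for the new covariance is at most $t\|m_\Lambda^{-1/2}v\|^2$. The lower bound for $\operatorname{Im}X_0$ is multiplied by $t$, because $X$ is affine in $F$. So are $\alpha$ and $\beta$ in (12), because $X_F$ is quadratic. Thus $\rho$ is replaced by $2\rho^t\le2+2\rho$. Lemma 8 and the graph estimates remain valid for the smaller covariance.

As $t\to0$, the interaction tends in norm to $:\!W(z+y)\!:$, and $\varphi$ tends uniformly to $z+y$. The proof of Proposition 2 gives (20). The last statement follows from (17). $\square$

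In particular the limit functional is not identically zero at weak coupling.

Now let $n=2r$ and $Z^a=\Phi^a+i\Phi^{a+r}$, $\bar Z^a=\Phi^a-i\Phi^{a+r}$. Let
$$W=\mathcal W(Z)+\overline{\mathcal W}(\bar Z)$$
with a complex polynomial $\mathcal W$. Hypothesis (H) says that the leading form of $\mathcal W$ has an isolated critical point. The contractions of $Z$ with $Z$, and of $\bar Z$ with $\bar Z$, vanish. So normal ordering does nothing, and the model has no counterterms. It is the Landau–Ginzburg model of twisted chiral multiplets in [10], where the superpotential is normalized as $-\mathcal W/4\pi$ on the unit sphere.

There is an additional symmetry. For finite $q$ let $R=\frac12\operatorname{ad}\eta$. For $q=\infty$ let $R$ annihilate the even part and act on $\psi$ as the chirality operator $\sigma\cdot x/|x|$. In both cases $R$ is a derivation with $\operatorname{Str}\circ R=0$, and $RK=-KR$. Hence the variation
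$$Z\mapsto RZ,\qquad\bar Z\mapsto-R\bar Z$$
annihilates both the interaction and the free action. Together with $\mathfrak{osp}(1|2)$ it generates $\mathfrak{sl}(2|1)$, the complexified $N=(2,2)$ algebra of the sphere.

**Theorem 2.** *Let $\mathcal W$ be a polynomial on $\mathbb C^r$ of degree at least 3 whose leading form has an isolated critical point. The model of Theorem 1 satisfies the Ward identities of $\mathfrak{sl}(2|1)$. For every polynomial $P$ in $Y=\operatorname{Str}Z$ and $\bar Y$,*
$$\langle P\rangle=\lim_{\epsilon\downarrow0}\int_{\mathbb C^r}P(Y,\bar Y)\,e^{i\mathcal W(Y)+i\overline{\mathcal W(Y)}-\epsilon|Y|^2}\,d^{2r}Y.\tag{21}$$
*If $\mathcal W$ is cubic, all correlation functions are limits of the $\mathfrak{sl}(2|1)$-invariant supermatrix integrals (6), without counterterms.*

*Proof:* The truncation commutes with $R$, so $RX^\nu=0$. The Ward identities follow as before. The last statement is part 3 of Theorem 1.

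Consider a level $\mathcal V^\ell\oplus\mathcal V^{\ell-1/2}$ with $\ell\ge1$. Its summands are inequivalent irreducible modules, and $R$ exchanges their odd parts. So the only even endomorphisms commuting with $J_4,J_5,R$ are the scalars. These have supertrace zero, since
$$(2\ell+1)+(2\ell-1)-2\cdot2\ell=0.$$
The identity is therefore orthogonal, for the supertrace pairing, to all invariant endomorphisms. By duality it is a sum of graded commutators with $J_4,J_5,R$.

Let $\Delta_\ell$ be the second-order operator defined by $b^{-1}$ on this level. It pairs $Z$ with $\bar Z$, and $b$ identifies such operators equivariantly with endomorphisms. We conclude that
$$\Delta_\ell=\sum_{J\in\{J_4,J_5,R\}}[J,\Delta_{\ell,J}],\tag{22}$$
with graded commutators and second-order operators $\Delta_{\ell,J}$ having constant coefficients.

As a function of $\Phi$, the interaction $X^\nu$ does not depend on $t$. Hence
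$$\partial_tE[e^{iX^\nu}P]=\tfrac12\sum_{\ell\ge1}m_\Lambda(\ell)\,E\big[\Delta_\ell(e^{iX^\nu}P)\big].\tag{23}$$
We have $\Delta_\ell X^\nu=0$, and $P$ depends only on level 0. Each term thus inserts two vertices joined by a line of level $\ell$. By Lemmas 3 and 9, the tail of the series is small uniformly in $\nu$, locally uniformly in $t>0$.

By (22), and the invariance of $E$ and $P$, the $\ell$-th expectation is a sum of terms
$$\pm iE\big[\Delta_{\ell,J}\big((JX^\nu)e^{iX^\nu}P\big)\big].$$
Gaussian integration by parts replaces $\Delta_{\ell,J}$ by a quadratic polynomial independent of $\nu$. By (8) and Lemma 9, these terms tend to zero as $\nu\to\infty$, locally uniformly in $t>0$.

Integrating (23), we find that $I^t_{\infty,\Lambda}(P,z)$ is independent of $t$. By (20) it equals $E_y[(e^{iW}P)(z+y)]$ for every $\Lambda$. Integration over $z$, as in (7), gives (21). $\square$

For $P=1$, (21) is the formula of Gomis and Lee. For example, $\mathcal W=\sum_{a=1}^r(Z^a)^d$ gives
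$$\langle1\rangle=\Big(\frac\pi d\,\frac{\Gamma(1/d)}{\Gamma(1-1/d)}\Big)^r\neq0.$$
The case $r=d=5$ is the Fermat quintic.

## 7 Concluding Remarks

For one scalar superfield with any polynomial interaction, the fuzzy supersphere is a non-perturbative regularization in the full sense. It keeps supersymmetry exact at every matrix size, and its correlation functions converge to those of the commutative theory. The same holds for the cubic $N=(2,2)$ models satisfying (H).

Three limitations should be stated.

- The correlation functions are unnormalized. The weights are complex, and we have not excluded zeros of the partition function.
- For $d\ge4$, normal ordering in the $N=1$ model subtracts nonplanar tadpoles, as in [6]. We have not treated the model in which only planar tadpoles are subtracted.
- For $N=(2,2)$ models of degree at least four we have constructed the continuum theory and proved (21), but we have not proved convergence of the supermatrix integrals. The gradient of $\mathcal W$ can vanish on large nilpotent matrices, and our proof of Lemma 8 then fails. Controlling these flat directions appears to require cancellations between bosons and fermions within the stability bound itself.

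## References

[1] H. Grosse, G. Reiter, *The fuzzy supersphere*, J. Geom. Phys. 28 (1998) 349, math-ph/9804013.

[2] H. Grosse, C. Klimčík, P. Prešnajder, *Field theory on a supersymmetric lattice*, Commun. Math. Phys. 185 (1997) 155, hep-th/9507074.

[3] C. Klimčík, *An extended fuzzy supersphere and twisted chiral superfields*, hep-th/9903202.

[4] B. Ydri, *Notes on noncommutative supersymmetric gauge theory on the fuzzy supersphere*, arXiv:0708.3065.

[5] C.-S. Chu, J. Madore, H. Steinacker, *Scaling limits of the fuzzy sphere at one loop*, hep-th/0106205.

[6] B. P. Dolan, D. O'Connor, P. Prešnajder, *Matrix $\varphi^4$ models on the fuzzy sphere and their continuum limits*, hep-th/0109084.

[7] A. Jaffe, A. Lesniewski, J. Weitsman, *The two-dimensional, $N=2$ Wess–Zumino model on a cylinder*, Commun. Math. Phys. 114 (1988) 147; A. Jaffe, A. Lesniewski, *A priori estimates for $N=2$ Wess–Zumino models on a cylinder*, ibid. 553.

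[8] S. A. Janowsky, J. Weitsman, *The phase structure of the two-dimensional $N=2$ Wess–Zumino model*, Commun. Math. Phys. 142 (1991) 25.

[9] A. Jaffe, *The elliptic genus and hidden symmetry*, Commun. Math. Phys. 219 (2001) 89.

[10] J. Gomis, S. Lee, *Exact Kähler potential from gauge theory and mirror symmetry*, arXiv:1210.6022.

[11] E. Nelson, *A quartic interaction in two dimensions*, in: Mathematical Theory of Elementary Particles, MIT Press, 1966; J. Glimm, A. Jaffe, *Positivity of the $\varphi^4_3$ Hamiltonian*, Fortschr. Phys. 21 (1973) 327.

[12] E. Seiler, *Schwinger functions for the Yukawa model in two dimensions with space-time cutoff*, Commun. Math. Phys. 42 (1975) 163.

[13] F. Lust-Piquard, *Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$*, C. R. Acad. Sci. Paris 303 (1986) 289.

[14] C. Borell, *The Brunn–Minkowski inequality in Gauss space*, Invent. Math. 30 (1975) 207.

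[15] F. A. Berezin, *General concept of quantization*, Commun. Math. Phys. 40 (1975) 153.

[16] D. Shlyakhtenko, *Failure of strong convergence of matrices with fermionic entries*, arXiv:2606.28648.
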